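\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ab}{\bar\alpha}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Large deviations and optimal scaling for the Metropolis-adjusted Langevin algorithm and Random Walk Metropolis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove large deviation principles for the empirical measures of the Metropolis-adjusted Langevin algorithm (MALA) and Random Walk Metropolis (RWM) in the joint limit of high dimension $d$ and long runs, for product targets and arbitrary warm starts. For RWM, the rate function is that of the Langevin diffusion multiplied by the acceptance rate. For MALA, this function is truncated at an explicit height, the cost of reaching states where nearly all proposals are rejected. We then find, with exact constants, the step size that minimises the run length needed for a small failure probability $\delta$. The acceptance rate $0.234$ is optimal for RWM however small $\delta$ is. For MALA, $0.574$ is optimal only until $\log(1/\delta)$ reaches an explicit multiple of $d^{1/3}\log^2d$. Beyond this point the optimal acceptance rate increases to one, and the optimal step size falls from order $d^{-1/3}$ to order $(\log d/d)^{1/2}$. Adding a vanishing fraction of smaller steps removes the transition.
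\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) methods estimate expectations under a target distribution $\pi$ by time averages along a Markov chain. Two of the most widely used are the Random Walk Metropolis (RWM) algorithm and the Metropolis-adjusted Langevin algorithm (MALA). Both are of Metropolis-Hastings (MH) type, and both require a choice of step size. The usual guidance comes from optimal scaling. For product targets in dimension $d$, the proposal variance of RWM should be of order $d^{-1}$, with acceptance rate $0.234$ \cite{RGG}, and that of MALA of order $d^{-1/3}$, with acceptance rate $0.574$ \cite{RR}; see \cite{DSZ} for a recent treatment.

These rules maximise the speed of a diffusion limit, so they describe typical behaviour over bounded intervals of rescaled time. Other approaches to performance include limits for the transient phase \cite{CRR,JLM} and bounds on spectral gaps and mixing times \cite{ALPW,Chewi,LST,WSC,Qin}. None of these identifies the exponential rate of the probability that a long run returns a wrong answer.

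That rate is the subject of large deviation theory for empirical measures \cite{DV}, which has been used to analyse parallel tempering \cite{DLPD}, irreversible diffusions \cite{RS} and the zig-zag process \cite{BNS}. Milinanni and Nyquist proved a large deviation principle (LDP) for MH chains under a Lyapunov condition \cite{MN1}. In \cite{MN2} they verified the condition for some independence samplers and some instances of MALA, and showed that it always fails for RWM. Their rate function is given by an optimisation over couplings, and \cite{Mil} bases numerical tuning schemes on bounds for it. One of the aims of this programme, posed as a problem in the introduction of \cite{MN1}, is to find out whether large deviations lead to optimal scaling results like those of \cite{RGG,RR}.

In this paper we solve that problem for RWM and MALA on smooth product targets. The dimension and the run length $n$ tend to infinity together, and $n$ may grow arbitrarily fast. For RWM we obtain an LDP with an explicit rate function (Theorem~\ref{thm:RWM}), and the classical rule is confirmed. Our main results, Theorems~\ref{thm:MALA} and~\ref{thm:scaling}, show that MALA behaves differently. Its rate function is cut off at a finite height. As a result, its optimal step size depends on the required failure probability $\delta$, with a phase transition when $\log(1/\delta)$ is of order $d^{1/3}\log^2d$. We determine the optimal step size and run length to leading order in every regime in which $\delta\to0$. Theorem~\ref{thm:DV} solves the corresponding tuning problem for the rate function of \cite{MN1}; for a standard Gaussian target, the best MALA step size is $2(\log d/d)^{1/2}$. Finally, Theorem~\ref{thm:mix} shows that a simple modification of MALA attains the classical efficiency at all confidence levels. To our knowledge these are the first LDPs for MH algorithms in the high-dimensional limit.

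The paper has the following structure. Section~\ref{sec:prelim} introduces the algorithms and the rate functions. Section~\ref{sec:iso} proves the inequality that replaces the Lyapunov condition of \cite{MN1,MN2}. The main results are stated in Section~\ref{sec:main}, and Section~\ref{sec:disc} summarises them and compares them with earlier work. They are proved in Section~\ref{sec:proofs}, with the estimates specific to MALA collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

The target on $\R^d$ is $\pi=\nu^{\otimes d}$, where $\nu(dx)=e^{-V(x)}dx$ is a probability measure on $\R$. We assume throughout that
\begin{enumerate}[label=(A)]
\item $V\in C^6(\R)$, $V''$ is bounded, $\liminf_{|x|\to\infty}V''(x)>0$, and $(1+|x|)V^{(j)}(x)$ is bounded for $3\le j\le6$.
\end{enumerate}
Convexity is not required. For example, (A) holds for all finite mixtures of Gaussians with a common variance. For a vector $x$ we write $\nabla V(x)=(V'(x_i))_i$.

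Fix $k\ge1$ and write $x=(\hat x,x')\in\R^k\times\R^{d-k}$. Functions on $\R^k$ are also regarded as functions of $x$. For a chain $\{X_i\}_{i\ge0}$ on $\R^d$ we study the empirical measure
\[
L^n=\frac1n\sum_{i=0}^{n-1}\delta_{\hat X_i}\in\cP(\R^k),
\]
where $\cP(\R^k)$ carries the weak topology. The chain has a \emph{warm start} if $X_0$ has a density $h=h_d$ with respect to $\pi$ and $h\le M$ for some $M$ independent of $d$.

Unless stated otherwise, limits are taken as $d\to\infty$, and the step size $\e$ and run length $n$ depend on $d$. The letters $c,C$ denote positive constants that do not depend on $d$, $\e$ or $n$, except through an assumed bound on $d\e$ or $d\e^3$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, $R(\cdot\parallel\cdot)$ for relative entropy, and $\Phi$ for the standard normal distribution function.

\subsection{The Metropolis-Hastings algorithm in high dimension}

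From the state $x$, with $\xi$ a standard Gaussian vector, the two algorithms propose
\[
Y=x+\sqrt\e\,\xi\quad\text{(RWM)},\qquad Y=x-\tfrac\e2\nabla V(x)+\sqrt\e\,\xi\quad\text{(MALA)}.
\]
Let $J(y|x)$ be the proposal density, and set
\[
\rho(x,y)=\log\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)},\qquad \varpi=\min\{1,e^\rho\},\qquad a(x,y)=\varpi(x,y)J(y|x).
\]
The acceptance probability at $x$ is $\alpha(x)=\int a(x,y)dy$. The MH kernel $K(x,dy)=a(x,y)dy+(1-\alpha(x))\delta_x(dy)$ is $\pi$-reversible, with Dirichlet form
\begin{equation}\label{eq:dir}
\cE(u)=\langle u,u-Ku\rangle=\frac12\iint(u(y)-u(x))^2a(x,y)\,dy\,\pi(dx).
\end{equation}
We have $\rho(x,y)=\sum_i\rho_1(x_i,y_i)$, where $\rho_1(x,y)=V(x)-V(y)$ for RWM, while for MALA
\begin{equation}\label{eq:rho}
\rho_1(x,y)=V(x)-V(y)+\tfrac12(V'(x)+V'(y))(y-x)+\tfrac\e8\big(V'(x)^2-V'(y)^2\big).
\end{equation}
For independent $X\sim\nu$ and $\xi\sim N(0,1)$, put
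\begin{align*}
q&=1,& Z&=-V'(X)\xi&&\text{for RWM},\\
q&=3,& Z&=\tfrac1{12}V'''(X)\xi^3-\tfrac14V'(X)V''(X)\xi&&\text{for MALA}.
\end{align*}
When $d\e^q\to\ell$, the stationary acceptance rate converges to
\[
\ab(\ell)=2\Phi\big(-\tfrac12\sqrt{\ell\,\E Z^2}\big)
\]
(see \cite{RGG,RR} and Lemma~\ref{lem:acc}). Since $s\mapsto s^{2/q}\Phi(-s)$ is strictly log-concave, the function $\e\mapsto\e\ab(d\e^q)$ strictly increases up to a point $\e^\circ=(\ell^\circ/d)^{1/q}$ and strictly decreases after it. This is the classical optimal step size. To three decimals, $\ab(\ell^\circ)$ is $0.234$ for RWM and $0.574$ for MALA.

\subsection{Large deviation principles and rate functions}\label{sec:LDP}

We say that $\{L^n\}$ satisfies an LDP with speed $T\to\infty$ and rate function $\mathcal I$ if $\mathcal I$ is lower semicontinuous and, for every Borel set $A\subset\cP(\R^k)$,
\[
-\inf_{A^\circ}\mathcal I\le\liminf\frac1T\log\Prob(L^n\in A)\le\limsup\frac1T\log\Prob(L^n\in A)\le-\inf_{\bar A}\mathcal I .
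\]
We do not include compactness of sub-level sets in the definition.

In fixed dimension, the rate function of \cite{MN1} for the empirical measure on $\R^d$ is
\begin{equation}\label{eq:MN}
I^d(\mu)=\inf\big\{R(\Gamma\parallel\mu\otimes K):\ \Gamma\in\cP(\R^d\times\R^d)\text{ has both marginals equal to }\mu\big\}.
\end{equation}
The Langevin diffusion on $\R^k$ has generator $\cL=\frac12(\nabla^2-\nabla V\cdot\nabla)$, with $\nabla^2$ the Laplacian. Its rate function \cite{DV} is
\[
I(\mu)=\frac12\int|\nabla u|^2d\nu^{\otimes k}\quad\text{if }\mu=u^2\nu^{\otimes k}\text{ with }0\le u\in H^1(\nu^{\otimes k}),
\]
and $I(\mu)=\infty$ otherwise. We use the following standard facts. The dual formula for Fisher information reads
\begin{equation}\label{eq:dual}
I(\mu)=\sup_{F\in C_c^\infty(\R^k;\R^k)}\mu(\Psi_F),\qquad \Psi_F=-\tfrac12\big(\operatorname{div}F-F\cdot\nabla V+|F|^2\big),
\end{equation}
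so $I$ is convex and lower semicontinuous. Under (A), $\cL$ has compact resolvent and $I$ has compact sub-level sets. For $\ab>0$ and $g\in C_b(\R^k)$,
\begin{equation}\label{eq:Lambda}
\Lambda(g)=\sup_\mu\{\mu(g)-\ab I(\mu)\}
\end{equation}
is the largest eigenvalue of $\ab\cL+g$. It is isolated and simple, so $\Lambda$ is G\^ateaux differentiable \cite[Chapters XII and XIII]{ReedSimon}. Let $\mathcal U$ be the set of nonnegative $u\in C_c^\infty(\R^k)$ with $\|u\|=1$. By density, the supremum in \eqref{eq:Lambda} may be restricted to $\mu=u^2\nu^{\otimes k}$ with $u\in\mathcal U$.

\section{An isoperimetric substitute for the Lyapunov condition}\label{sec:iso}

An LDP at speed $n\e$ requires that the chain cannot stay in an atypical set at a cost of order $\e$ per step. The next lemma bounds this cost from below. It follows the isoperimetry and close-coupling method of \cite{LS,ALPW} and the Cheeger argument of \cite{LawlerSokal}. We add a weight $w$, comparable to the acceptance probability, which enters the conclusion linearly. The unweighted argument would lose the square of the smallest acceptance probability and would not give the correct threshold for MALA.

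\begin{lemma}\label{lem:iso}
Let $a\ge0$ satisfy $\pi(x)a(x,y)=\pi(y)a(y,x)$, and define $\cE$ by the double integral in \eqref{eq:dir}. Suppose that $w:\R^d\to(0,1]$ and $c_0,C_0,\e>0$ satisfy
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $\log w$ is $C_0\sqrt\e$-Lipschitz and $\pi(w<1/2)\le e^{-c_0/\e}$;
\item $\int a(x,y)dy\le C_0w(x)$ for all $x$;
\item $\int\min\{a(x,z),a(y,z)\}dz\ge c_0w(x)$ whenever $|x-y|\le c_0\sqrt\e$.
\end{enumerate}
There are $c,\e_0>0$, depending only on $V,c_0,C_0$, such that for $\e\le\e_0$, $0<v\le1/2$ and all nonnegative $u\in L^2(\pi)$ with $\pi(u>0)\le v$,
\begin{equation}\label{eq:iso}
\cE(u)\ge c\min\{1,\e\log(1/v)\}\int u^2w\,d\pi .
\end{equation}
In particular, every $u\in L^2(\pi)$ with median $m_u$ satisfies
\begin{equation}\label{eq:poinc}
\int(u-m_u)^2w\,d\pi\le C\cE(u)/\e .
\end{equation}
\end{lemma}

\begin{proof}
For large $x$, (A) gives $\nu((x,\infty))\le e^{-V(x)}/V'(x)$ and $V'(x)^2\ge cV(x)$, and the left tail is similar. Hence $e^{-V(x)}\ge cp\sqrt{\log(1/p)}$, where $p$ is the smaller of the two tail probabilities at $x$. This says that the increasing map carrying $N(0,1)$ to $\nu$ is Lipschitz. Thus $\pi$ is a Lipschitz image of the standard Gaussian measure, with a constant independent of $d$. The Gaussian isoperimetric inequality and the co-area inequality \cite{Ledoux} then give
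\begin{equation}\label{eq:L1}
\int|\nabla F|\,d\pi\ge c\sqrt{\log(1/v)}\int F\,d\pi
\end{equation}
for all Lipschitz $F\ge0$ with $\pi(F>0)\le3v/2\le 3/4$.

Because of the minimum in \eqref{eq:iso}, we may assume $v\ge4e^{-c_0/\e}$. Write $a(x,S)=\int_Sa(x,y)dy$ and $\pi_w(S)=\int_Sw\,d\pi$. Let $\pi(S)\le v$ and $Q(S)=\int_Sa(x,S^c)\pi(dx)$. Define
\[
S_1=\{x\in S:a(x,S^c)<c_0w(x)/3\},\qquad S_2=\{y\notin S:a(y,S)<c_0w(y)/3\},
\]
and let $S_3$ be the complement of $S_1\cup S_2$. By symmetry, $Q(S)\ge c_0\pi_w(S_3)/6$. The integral in (W3) is at most $a(x,S^c)+a(y,S)$, and $w(y)\le2w(x)$ there when $\e$ is small. So $S_1$ and $S_2$ are at distance at least $c_0\sqrt\e$.

Suppose that $\pi_w(S_3)<\pi_w(S)/8$. Then $\pi_w(S_1)\ge7\pi_w(S)/8$, and $\pi(S_3)\le2\pi_w(S_3)+e^{-c_0/\e}\le v/2$. The function
\[
F=w\cdot\big(1-\operatorname{dist}(\cdot,S_1)/(c_0\sqrt\e)\big)^+
\]
vanishes outside $S\cup S_3$, and $|\nabla F|\le C_0\sqrt\e F+w\one_{S_3}/(c_0\sqrt\e)$ almost everywhere. For small $\e$, \eqref{eq:L1} yields $\pi_w(S_3)\ge c\sqrt{\e\log(1/v)}\,\pi_w(S)$. Whether or not $\pi_w(S_3)<\pi_w(S)/8$, we therefore have
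\[
Q(S)\ge\kappa\,\pi_w(S),\qquad \kappa=c\min\{1,\sqrt{\e\log(1/v)}\}.
\]
Apply this to the sets $\{u^2>s\}$ and integrate in $s$. By Cauchy--Schwarz and (W2),
\[
\kappa\int u^2w\,d\pi\le\frac12\iint|u(x)^2-u(y)^2|\,a(x,y)\,dy\,\pi(dx)\le\cE(u)^{1/2}\Big(2C_0\int u^2w\,d\pi\Big)^{1/2}.
\]
This proves \eqref{eq:iso}. Applying it to $(u-m_u)^\pm$ with $v=1/2$ gives \eqref{eq:poinc}.
\end{proof}

\section{Main results}\label{sec:main}

We first state the LDPs for the two algorithms and then their consequences for tuning. The proofs are given in Section~\ref{sec:proofs} and the Appendix.

\subsection{Random Walk Metropolis algorithm}

\begin{theorem}\label{thm:RWM}
Consider RWM with a warm start. If $d\e\to\ell\in[0,\infty)$ and $n\e\to\infty$, then $\{L^n\}$ satisfies an LDP with speed $n\e$ and rate function $\ab(\ell)I$.
\end{theorem}

\subsection{Metropolis-adjusted Langevin algorithm}

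The result for MALA involves the function
\begin{equation}\label{eq:G}
G=\cL\big(\tfrac14V''-\tfrac18V'^2\big)=\tfrac18\big(V'^2V''-V''^2-2V'V'''+V''''\big)
\end{equation}
on $\R$. Write $G_d(x)=\sum_{i\le d}G(x_i)$. We will see that the acceptance probability at $x$ is comparable to $\min\{1,e^{\e^2G_d(x)}\}$ when $d\e^3$ is bounded. By (A), $\nu(G)=0$ and $G(x)\ge cx^2-C$. Set
\[
z_*=-\min G>0,\qquad\sigma^2=\nu(G^2),\qquad H(z)=\sup_{\theta\ge0}\big\{\theta z-\log\nu(e^{-\theta G})\big\},\quad z\ge0 .
\]
The Cram\'er transform $H$ is convex and lower semicontinuous. It is continuous and strictly increasing on $[0,z_*)$, infinite on $(z_*,\infty)$, and $H(z)\sim z^2/(2\sigma^2)$ as $z\to0$. In particular $H(z)\ge cz^2$ for all $z\ge0$. For the standard Gaussian target,
\[
G(x)=\tfrac18(x^2-1),\qquad z_*=\tfrac18,\qquad\sigma^2=\tfrac1{32},\qquad H(z)=-4z-\tfrac12\log(1-8z).
\]

\begin{theorem}\label{thm:MALA}
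Consider MALA with a warm start. Suppose that $d\e^3\to\ell\in[0,\infty)$ and $n\e\to\infty$, and let
\[
z_d=\frac{\log(1/\e)}{d\e^2}.
\]
If $z_*$ is not a limit point of $\{z_d\}$ and $dH(z_d)/(n\e)\to\gamma\in[0,\infty]$, then $\{L^n\}$ satisfies an LDP with speed $n\e$ and rate function
\[
\mu\mapsto\min\{\ab(\ell)I(\mu),\,\gamma\}.
\]
\end{theorem}

The quantity $dH(z_d)$ is the cost of reaching a state whose acceptance probability is much smaller than $\e$. We call such states \emph{traps}. Once in a trap, the chain can produce any empirical measure at negligible further cost.

\subsection{Optimal scaling}

Fix an observable $f\in C_b(\R^k)$ and a tolerance $t$ with $0<t<\min\{\sup f-\pi(f),\,\pi(f)-\inf f\}$. Let
\[
I_f=\inf\{I(\mu):|\mu(f)-\pi(f)|\ge t\}\in(0,\infty).
\]
By convexity, the infimum is unchanged if $\ge t$ is replaced by $>t$. For a failure probability $\delta=e^{-b}$, the run length needed by the stationary chain with step size $\e$ is
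\[
N(\e)=\inf\big\{n\ge1:\ \Prob_\pi\big(|L^n(f)-\pi(f)|\ge t\big)\le e^{-b}\big\}.
\]
For MALA, define $z^\dagger\in(0,z_*]$ and $\e^\dagger\in(0,1)$ by
\begin{equation}\label{eq:dagger}
z^\dagger=\sup\{z:H(z)\le b/d\},\qquad \frac{\log(1/\e^\dagger)}{d(\e^\dagger)^2}=z^\dagger .
\end{equation}
Finally, let
\[
\e^*=\begin{cases}\e^\circ&\text{for RWM},\\ \min\{\e^\circ,\e^\dagger\}&\text{for MALA},\end{cases}
\qquad\qquad n^*=\frac{b}{I_f\,\e^*\,\ab(d(\e^*)^q)} .
\]

\begin{theorem}\label{thm:scaling}
Let $b=b_d\to\infty$ at any rate. For both algorithms the following hold.
\begin{enumerate}[label=\textup{\roman*)}]
\item $\inf_{\e>0}N(\e)\sim n^*$.
\item If $N(\e_d)\sim n^*$, then $\e_d\sim\e^*$.
\end{enumerate}
Moreover, for MALA, $\liminf\e_d/\e^\dagger>1$ implies $N(\e_d)/n^*\to\infty$.
\end{theorem}

The infimum is over all step sizes, and the optimiser depends on neither $f$ nor $t$.

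The approach of \cite{MN2,Mil} is to maximise the rate function \eqref{eq:MN} directly. This criterion involves no initial distribution. Write
\[
I^d_f(\e)=\inf\{I^d(\mu):\mu\in\cP(\R^d),\ |\mu(f)-\pi(f)|\ge t\}.
\]

\begin{theorem}\label{thm:DV}
Let $\e^\infty=\e^\circ$ for RWM and $\e^\infty=(\log d/(2z_*d))^{1/2}$ for MALA. Then
\[
\sup_{\e>0}I^d_f(\e)\sim I_f\,\e^\infty\,\ab(d(\e^\infty)^q),
\]
and every sequence of step sizes that attains this asymptotic value is equivalent to $\e^\infty$.
\end{theorem}

\subsection{MALA with two step sizes}

Write $K_\e$ for the MALA kernel with step size $\e$. Occasional small steps are enough to release the chain from traps.

\begin{theorem}\label{thm:mix}
Let $K=(1-\vartheta)K_\e+\vartheta K_{d^{-1/2}}$, where $d\e^3\to\ell\in(0,\infty)$, $\vartheta\to0$ and $d^{1/6}\vartheta\to\infty$. If the start is warm and $n\e\to\infty$, then $\{L^n\}$ satisfies an LDP with speed $n\e$ and rate function $\ab(\ell)I$. For this kernel, $N(\e^\circ)\sim b/(I_f\e^\circ\ab(\ell^\circ))$ for every sequence $b\to\infty$.
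\end{theorem}

\section{Confidence level and step size: Summary and discussion}\label{sec:disc}

Equation \eqref{eq:dagger} gives $(\e^\dagger)^2\sim\log(dz^\dagger)/(2dz^\dagger)$, and $z^\dagger\sim\sigma\sqrt{2b/d}$ when $b=o(d)$. Hence $\e^\dagger$ crosses $\e^\circ$ at
\[
b\sim b_c=\frac{d^{1/3}\log^2d}{18\sigma^2(\ell^\circ)^{4/3}},
\]
which is about $0.032\,d^{1/3}\log^2d$ for a standard Gaussian target. Table~\ref{tab} lists the resulting regimes. As a function of $b/b_c$, the optimal acceptance rate is the same for all targets satisfying (A).

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllll}
\toprule
&$b=\log(1/\delta)$&Step size&Acceptance rate&Order of run length\\
\midrule
RWM&any&$\e^\circ$&$0.234$&$bd$\\
\midrule
MALA&$b\le b_c$&$\e^\circ$&$0.574$&$bd^{1/3}$\\
&$b\sim\lambda b_c$, $\lambda>1$&$\lambda^{-1/4}\e^\circ$&$2\Phi(-0.562\lambda^{-3/8})$&$bd^{1/3}$\\
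&$b_c\ll b\ll d$&$\big(\frac{\log^2(bd)}{32\sigma^2bd}\big)^{1/4}$&$1$&$b^{5/4}d^{1/4}(\log d)^{-1/2}$\\
&$b\ge cd$&$\big(\frac{\log d}{2z^\dagger d}\big)^{1/2}$&$1$&$b\,(d/\log d)^{1/2}$\\
\midrule
Two step sizes&any&$\e^\circ$&$0.574$&$bd^{1/3}$\\
\bottomrule
\end{tabular}
\caption{Optimal tuning as $d,b\to\infty$, from Theorem~\ref{thm:scaling}. The last row is the kernel of Theorem~\ref{thm:mix}.}\label{tab}
\end{table}

It is known that MALA can stick. Christensen, Roberts and Rosenthal \cite{CRR} observed this for chains started near the mode, and it led them to the step size $d^{-1/2}$ for the transient phase. The closest earlier result is due to Lee, Shen and Tian \cite{LST}. They used a ball of exponentially small mass to show that the relaxation time on Gaussian targets is at least of order $(d/\log d)^{1/2}$. Our traps are a version of their construction. In the other direction, MALA mixes on well-conditioned Gaussian targets in about $d^{1/3}$ steps from a warm start \cite{Chewi}, and the general upper bound of \cite{WSC} uses a step size that depends on the accuracy. Theorem~\ref{thm:scaling} finds the exact dependence on the confidence level and fills in the range between the exponents $1/3$ and $1/2$. Theorem~\ref{thm:MALA} shows in addition that starting in the typical set does not help, since every warm start leads to a trap with the same exponential cost.

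Combining the step sizes $d^{-1/3}$ and $d^{-1/2}$ goes back to the practical guidance in \cite{CRR}, and randomised step sizes are studied in \cite{GLR,Qin}. In particular, Qin \cite{Qin} uses small steps to leave small sets and obtains a spectral gap of order at least $(d\log d)^{-1/2}$ for general well-conditioned targets. Theorem~\ref{thm:mix} rests on the same principle. For product targets it recovers the full rate function at the scale $d^{-1/3}$, with no loss in the constant. For RWM, the bounds of \cite{ALPW} give the order $d^{-1}$ of the spectral gap, and Theorem~\ref{thm:RWM} gives the exact exponents at that scale.

Like \cite{RGG,RR}, we treat product targets and observables of finitely many coordinates. The results are asymptotic in $d$. In particular, Theorem~\ref{thm:RWM} does not assert an LDP in fixed dimension.

\section{Proofs of main results}\label{sec:proofs}

We write $T=n\e$ and $\ab=\ab(\ell)$.

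\subsection{Limits of the Dirichlet form}

\begin{lemma}\label{lem:acc}
Consider RWM or MALA, and let $u\in\mathcal U$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\e^q\to\ell\in[0,\infty)$, then $\|\alpha-\ab\|\to0$ and $\cE(u)/\e\to\ab I(u^2\nu^{\otimes k})$.
\item For all $d\ge k$ and $\e>0$, we have $\cE(u)\le C\bar\e\exp(-cd\bar\e^{\,q})$, where $\bar\e=\min\{\e,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\sim\nu$, let $Y$ be the one-dimensional proposal, and write $\rho_1=\rho_1(X,Y)$. Taylor's formula shows that $\e^{-q/2}\rho_1\to Z$ as $\e\to0$, pointwise and in every $L^p$. Exchanging $X$ and $Y$ gives $\E F(-\rho_1)=\E[e^{\rho_1}F(\rho_1)]$ for $F\ge0$, an identity used in the same way in \cite{VK}. Since $Z$ is symmetric,
\[
\E\rho_1=\E[\rho_1(1-e^{\rho_1});\rho_1<0]\sim-\tfrac12\e^q\,\E Z^2 .
\]

(a) Now let $X\sim\pi$, with conditionally independent proposals $Y,\tilde Y$. The variable $Z$ has conditional mean zero given the position. By the Lindeberg central limit theorem, $\rho(X,Y)$ and $\rho(X,\tilde Y)$ therefore converge jointly to independent $N(-s/2,s)$ variables, where $s=\ell\,\E Z^2$. Hence $\pi(\alpha)\to\ab$ and $\pi(\alpha^2)\to\ab^2$, which is the first claim.

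Let $\varpi'$ and $\alpha'$ refer to the algorithm in the last $d-k$ coordinates. Then $|\varpi-\varpi'|\le\sum_{i\le k}|\rho_1(X_i,Y_i)|$, and $\varpi'$ is independent of $(\hat X,\hat Y)$. Thus
\[
\cE(u)=\tfrac12\pi(\alpha')\,\E(u(\hat Y)-u(\hat X))^2+O(\e^{3/2}),
\]
which gives the second claim.

(b) Cauchy--Schwarz and $\varpi\le e^{\rho/2}$ give $\cE(u)\le C\bar\e\,(\E e^{\rho_1/2})^{d/2}$. It remains to show that
\[
1-\E e^{\rho_1/2}=\tfrac12\E(1-e^{\rho_1/2})^2\ge c\bar\e^{\,q}.
\]
By Fatou's lemma this holds for small $\e$, and the left side is lower semicontinuous in $\e$. It is positive because $\rho_1\not\equiv0$; for MALA, note that $\partial_y\rho_1(x,x)=-\e V'(x)V''(x)/4$. It tends to one as $\e\to\infty$, because $\E e^{\rho_1/2}\le\Prob(|Y|\le r)^{1/2}+\nu(|x|>r)^{1/2}$ for every $r$, with $Y$ the one-dimensional proposal.
\end{proof}

\begin{lemma}\label{lem:W}
Suppose that $d\e^q$ is bounded and $\e$ is small. Then \textup{(W1)--(W3)} hold, with constants independent of $d$ and $\e$, for RWM with $w=1$ and for MALA with $w=\min\{1,e^{\e^2G_d}\}$.
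\end{lemma}

\begin{proof}
For MALA this is part of Lemma~\ref{lem:malaW}. For RWM we argue as in \cite{ALPW}. We have $\rho(x,Y)\ge-\sqrt\e\,\nabla V(x)\cdot\xi-C\e|\xi|^2$. The symmetry $\xi\mapsto-\xi$ and Jensen's inequality give $\alpha(x)\ge\frac12e^{-Cd\e}\ge c$. If $\pi(x)\ge\pi(y)$, then $\varpi(x,\cdot)\le\varpi(y,\cdot)$, so the integral in (W3) is at least $\alpha(x)-\|J(\cdot|x)-J(\cdot|y)\|_{TV}\ge c-|x-y|/\sqrt\e$. This proves (W3), and the other conditions are trivial.
\end{proof}

Propositions~\ref{prop:liminf} and~\ref{prop:killed} cover three cases at once. In each, $d\e^q\to\ell<\infty$ and $w$ is the weight of Lemma~\ref{lem:W} for the step size $\e$.
\begin{itemize}
\item For RWM, and for the kernel of Theorem~\ref{thm:mix}, let $\Omega=\R^d$.
\item For MALA, fix $\beta\in(0,1)$ and let $\Omega=\{w\ge\e^\beta\}=\{G_d\ge-\beta dz_d\}$.
\end{itemize}
By (W1), $\pi(\Omega^c)\le e^{-c/\e}$. For the kernel of Theorem~\ref{thm:mix} we have $\cE=(1-\vartheta)\cE_\e+\vartheta\cE_{d^{-1/2}}$, where subscripts denote step sizes. So \eqref{eq:iso}, \eqref{eq:poinc} and the limit of $\cE(u)/\e$ in Lemma~\ref{lem:acc}(a) hold for this kernel too.

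\begin{proposition}\label{prop:liminf}
Let $u=u_d\ge0$ vanish outside $\Omega$, with $\|u\|=1$ and $\cE(u)\le C\e$. Let $\mu_d$ be the law of $\hat x$ under $u^2\pi$. Then $\{\mu_d\}$ is tight. If $\mu_d\to\mu$ along a subsequence, then $\liminf\cE(u)/\e\ge\ab I(\mu)$ along that subsequence.
\end{proposition}

\begin{proof}
\emph{Step 1: uniform integrability.} We claim that
\begin{equation}\label{eq:UI}
\lim_{s\to\infty}\limsup_{d\to\infty}\|(u-s)^+\|=0 .
\end{equation}
(For the role of uniform integrability in the large deviations of a fixed chain, see \cite{Wu}.) We have $\pi(u>s)\le s^{-2}$ and $\cE((u-s)^+)\le\cE(u)$. For $s\ge2$, Lemma~\ref{lem:iso} therefore gives
\[
\int_{\{w\ge1/2\}}((u-s)^+)^2d\pi\le C\e+C/\log s .
\]
On the remaining set take $s_d=e^{c_0/(4\e)}$. By (W1),
\[
\int_{\{w<1/2\}}u^2d\pi\le2e^{-c_0/(2\e)}+2\|(u-s_d)^+\|^2 .
\]
For RWM the left side is zero. For MALA, $w\ge\e^\beta$ wherever $u>0$, so Lemma~\ref{lem:iso} bounds the last term by $C\e^{1-\beta}$. For the kernel of Theorem~\ref{thm:mix}, apply Lemma~\ref{lem:iso} to $K_{d^{-1/2}}$, whose weight is at least $e^{-z_*}$. The last term is then at most
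\[
\frac{C\,\cE(u)/\vartheta}{\min\{1,d^{-1/2}/\e\}}\le\frac{C}{d^{1/6}\vartheta}\to0 .
\]
This proves \eqref{eq:UI}. It follows that $\{\mu_d\}$ is tight and, by Lemma~\ref{lem:acc}(a) in dimension $d-k$, that
\begin{equation}\label{eq:alphaprime}
\int|\alpha'(x')-\ab|\,u(x)^2\,\pi(dx)\to0 .
\end{equation}

\emph{Step 2: reduction to $k$ coordinates.} It suffices to bound $\cE_\e(u)$ from below. Let $\hat a$ and $a'$ be the acceptance densities of the algorithms in the first $k$ and the last $d-k$ coordinates. Since $\min\{1,rs\}\ge\min\{1,r\}\min\{1,s\}$, we have $a(x,y)\ge\hat a(\hat x,\hat y)a'(x',y')$, and this product also satisfies detailed balance.

Fix $F\in C_c^\infty(\R^k;\R^k)$ and consider the antisymmetric function $j(\hat x,\hat y)=\frac14(F(\hat x)+F(\hat y))\cdot(\hat y-\hat x)$. Expanding the square of $u(y)-u(x)-(u(x)+u(y))j$ gives
\[
(u(y)-u(x))^2\ge2(u(y)^2-u(x)^2)j-2(u(x)^2+u(y)^2)j^2 .
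\]
Integrating and using symmetry, we obtain
\begin{equation}\label{eq:tensor}
\cE_\e(u)\ge\int u(x)^2\alpha'(x')\Big[-2\int(j+j^2)(\hat x,\hat y)\,\hat a(\hat x,\hat y)\,d\hat y\Big]\pi(dx).
\end{equation}
The bracket equals $\e\Psi_F(\hat x)+o(\e)$, uniformly in $\hat x$. To see this, let $\Delta=\hat Y-\hat x$ and let $\hat\varpi$ be the $k$-dimensional Hastings ratio. Uniformly for $\hat x$ in a bounded set,
\[
\E[\hat\varpi\Delta]=-\tfrac\e2\nabla V(\hat x)+O(\e^{3/2}),\qquad \E[\hat\varpi\Delta\Delta^{\mathsf T}]=\e\,\mathrm{Id}+O(\e^{3/2}).
\]
For RWM these follow from $\hat\varpi=1-(\nabla V(\hat x)\cdot\Delta)^++O(|\Delta|^2)$, and for MALA from the fact that $1-\hat\varpi$ is $O(\e^{3/2})$ in $L^2$. Taylor expansion of $j$ now gives the claim on bounded sets. Outside a large ball, $j\ne0$ requires $\sqrt\e|\hat\xi|\ge|\hat x|/2$, and $|j|\le C|\hat x|$, so the bracket is $O(\e^2)$.

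By \eqref{eq:alphaprime} and \eqref{eq:tensor}, $\liminf\cE(u)/\e\ge\ab\mu(\Psi_F)$. Taking the supremum in \eqref{eq:dual} finishes the proof.
\end{proof}

\subsection{Large deviations away from the traps}

Let $E_n$ be the event that $X_0,\dots,X_{n-1}$ all lie in $\Omega$.

\begin{proposition}\label{prop:killed}
For a warm start and $T\to\infty$, the measures $\Prob(\{L^n\in\cdot\}\cap E_n)$ satisfy the large deviation bounds with speed $T$ and rate function $\ab I$.
\end{proposition}

\begin{proof}
Fix $g\in C_b(\R^k)$. Let $\phi=\one_\Omega e^{\e g/2}$ and $B=\phi K\phi$, a self-adjoint operator that preserves positivity. Then
\[
\mathcal Z=\E\big[e^{TL^n(g)};E_n\big]=\langle h\phi,B^{n-1}\phi\rangle .
\]
We first show that
\begin{equation}\label{eq:mgf}
T^{-1}\log\mathcal Z\to\Lambda(g).
\end{equation}

\emph{Upper bound.} With suprema over $u\ge0$ of norm one that vanish outside $\Omega$, Jensen's inequality gives
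\[
\|B\|=\sup_u\frac{1-\cE(u)}{\pi(e^{-\e g}u^2)}\le\sup_u\exp\big(\e\pi(gu^2)-\cE(u)\big).
\]
Functions with $\cE(u)>2\e\|g\|_\infty$ give an exponent below $\e\Lambda(g)$. Applying Proposition~\ref{prop:liminf} to the others yields $\|B\|\le1+\e\Lambda(g)+o(\e)$. Since $\mathcal Z\le C\|B\|^{n-1}$, the upper bound in \eqref{eq:mgf} follows.

\emph{Lower bound.} Given $\eta>0$, choose $u\in\mathcal U$ that attains \eqref{eq:Lambda} to within $\eta$. By Lemma~\ref{lem:acc}(a), and because $\pi(\Omega^c)=o(\e)$ and $\|Ku-u\|^2\le2\cE(u)\to0$,
\[
\langle u,Bu\rangle=1-\cE(u)+\e\pi(gu^2)+o(\e)\ge1+\e(\Lambda(g)-\eta)+o(\e).
\]
Let $\Pi$ be the spectral projection of $B$ onto $[1+\e(\Lambda(g)-5\eta),\infty)$. The bound on $\|B\|$ and Markov's inequality for the spectral measure of $u$ give $\|\Pi u\|^2\ge1/2$ for large $d$.

Next we average the initial density. Let $m=\lceil\tau/\e\rceil$ for a large constant $\tau$, and let $\bar h=m^{-1}\sum_{i<m}K^ih$. Then $\bar h\le M$ and $\cE(\bar h)=\langle\bar h,h-K^mh\rangle/m\le M/m$. By \eqref{eq:poinc} and (W1), $\|\bar h-1\|^2\le C/\tau+o(1)$. Let $h_i$ be the density of $\Prob(\{X_i\in\cdot\}\cap E_i)$, and let $\tilde h=m^{-1}\sum_{i<m}h_i$. Then $0\le\tilde h\le\bar h\le M$ and $\pi(\bar h-\tilde h)\le Mm\pi(\Omega^c)\to0$. We may thus fix $\tau$ so that $\tilde u=u\min\{\tilde h,1\}$ satisfies $\|\Pi\tilde u\|\ge1/2$ for large $d$.

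Let $n'\in\{n,n+1\}$ be even. For $i<m$, shifting the time window by $i$ steps changes the exponential weight by a bounded factor, and $E_{i+n'+1}\subset E_n$. Hence $\mathcal Z\ge c\langle h_i\phi,B^{n'}\phi\rangle$. Averaging over $i$ and using positivity,
\[
\mathcal Z\ge c\langle\tilde h\phi,B^{n'}\phi\rangle\ge c\langle\tilde u,B^{n'}\tilde u\rangle\ge c\big(1+\e(\Lambda(g)-5\eta)\big)^{n'} .
\]
This proves \eqref{eq:mgf}.

\emph{Conclusion.} Taking $g=0$ shows that $\Prob(E_n)=e^{o(T)}$, so we may condition on $E_n$. Let $g_r$ be continuous with $\one_{\{|x|>r\}}\le g_r\le\one_{\{|x|>r-1\}}$. Because $I$ has compact sub-level sets, $\Lambda(\lambda g_r)\to0$ as $r\to\infty$ for every $\lambda>0$. By \eqref{eq:mgf} and Markov's inequality, for each integer $i\ge1$ there is $r_i$ such that
\[
\Prob\big(L^n(|x|>r_i)>1/i\mid E_n\big)\le e^{-iT}
\]
for all large $d$. Enlarging $r_i$ makes this true for all $d$. A union bound and Prohorov's theorem give exponential tightness.

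Corollary 4.6.14 of \cite{DZ} states that an exponentially tight family on a locally convex Hausdorff space satisfies an LDP if its limiting logarithmic moment generating function is finite and G\^ateaux differentiable, and that the rate function is the Legendre transform. We apply it to the signed measures on $\R^k$ with the weak topology. By \eqref{eq:Lambda} and convex duality, the Legendre transform of $\Lambda$ is $\ab I$.
\end{proof}

\subsection{Proofs of the large deviation principles}

Theorem~\ref{thm:RWM} and the LDP in Theorem~\ref{thm:mix} are Proposition~\ref{prop:killed} with $\Omega=\R^d$.

\begin{proof}[Proof of Theorem~\ref{thm:MALA}]
Since $d\e^3$ is bounded, for each fixed $\beta>0$ we have
\begin{equation}\label{eq:Hlarge}
dH(\beta z_d)\ge c\,dz_d^2\ge c\,\e^{-1}\log^2(1/\e).
\end{equation}
Also $\log n=\log T+\log(1/\e)$. For $\beta<1$, Chernoff's bound therefore gives
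\begin{equation}\label{eq:exit}
\Prob(E_n^c)\le Mn\,e^{-dH(\beta z_d)}\le\exp\big(-(1-o(1))\,dH(\beta z_d)+o(T)\big).
\end{equation}

We may pass to a subsequence along which $z_d\to z\in[0,\infty]\setminus\{z_*\}$. If $z>z_*$, then $\gamma=\infty$, and $\Omega=\R^d$ for $\beta$ close to one and large $d$. In this case Proposition~\ref{prop:killed} is the claim.

If $z<z_*$, then $H(\beta z_d)/H(z_d)$ converges to $H(\beta z)/H(z)$ for $\beta$ near one, where the limit is read as $\beta^2$ when $z=0$. This limit tends to one as $\beta\to1$. The upper bound follows from Proposition~\ref{prop:killed} and \eqref{eq:exit} by letting $\beta\uparrow1$. For a nonempty open set $O$, Proposition~\ref{prop:killed} gives the lower bound $-\ab\inf_OI$. When $\gamma<\infty$, Lemma~\ref{lem:ceiling} with $\beta\downarrow1$ also gives the lower bound $-\gamma$.
\end{proof}

\subsection{Proofs for optimal scaling}

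Let $U=\{x:f(\hat x)-\pi(f)>t\}$, and fix $u_0\in\mathcal U$ that vanishes outside $U$. For even $n'\ge2$, positivity and Jensen's inequality for the spectral measure give
\[
\Prob_\pi(X_0,\dots,X_{n'}\in U)\ge c\langle u_0,(\one_UK\one_U)^{n'}u_0\rangle\ge c\,(1-\cE(u_0))^{n'} .
\]
By Lemma~\ref{lem:acc}(b), $\cE(u_0)\to0$ uniformly in $\e$. Hence, for large $d$ and all $\e>0$,
\begin{equation}\label{eq:crude}
N(\e)\ge\frac{cb}{\cE(u_0)}\ge\frac{cb}{\bar\e}\exp(cd\bar\e^{\,q}).
\end{equation}
The first inequality also holds for the kernel of Theorem~\ref{thm:mix}, and shows that $\e^\circ N(\e^\circ)\to\infty$. The last assertion of that theorem now follows from its LDP.

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
We pass to subsequences whenever convergence of a bounded sequence is needed.

\emph{Step 1: upper bound.} Fix $\eta\in(0,1)$. Take $\e=(1-\eta)\e^*$ and $n=\lceil(1+\eta)b/(I_f\e\ab(d\e^q))\rceil$. By Proposition~\ref{prop:killed}, the probability that $E_n$ occurs and the error is at least $t$ is at most $e^{-(1+\eta-o(1))b}$. For MALA take $\beta=1-\eta$. Then $\beta z_d\ge z^\dagger/(1-\eta)$. Since $H>b/d$ on $(z^\dagger,\infty)$, convexity gives $dH(\beta z_d)\ge b/(1-\eta)$. So $\Prob(E_n^c)=o(e^{-b})$ by \eqref{eq:exit}. Thus $N(\e)\le n$ for large $d$, and letting $\eta\downarrow0$ gives $\limsup\inf_\e N(\e)/n^*\le1$.

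In the remaining steps, $\e=\e_d$ is any sequence such that $n=N(\e)\le Cn^*$. In particular $n\le Cb/\e^*$. By \eqref{eq:crude}, $d\e^q$ is bounded along the indices where $\e^*=\e^\circ$.

\emph{Step 2: for MALA, $\limsup\e/\e^\dagger\le1$.} Suppose instead that $\e\ge(1+\eta)\e^\dagger$ along a subsequence. Then $\e^\dagger\le Cd^{-1/3}$, either because $\e^\dagger\le\e^\circ$ or because $d\e^3$ is bounded. Hence $n\le Cb/\e^\dagger$. From $z^\dagger\le z_*$ we get $\e^\dagger\ge cd^{-1/2}$, so \eqref{eq:crude} gives $d\e^3\le C\log d$.

Put $z=z^\dagger/(1+\eta)$. By \eqref{eq:dagger}, $z\ge cd^{-1/3}\log d$. Thus $\e=o(z)$ and $dz^2\to\infty$. On $\{G_d\le-dz\}$, Lemma~\ref{lem:malaW} gives
\[
\alpha\le\exp(-d\e^2z+Cd\e^3)\le(\e^\dagger)^{1+\eta/2}
\]
for large $d$. From such a state, the probability of $n$ consecutive rejections is $e^{-o(b)}$. By Lemma~\ref{lem:tilt} and convexity of $H$,
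\[
\pi\big(U\cap\{G_d\le-dz\}\big)\ge c\,e^{-(1+o(1))dH(z)}\ge e^{-(1+o(1))b/(1+\eta)} .
\]
So the error probability at time $n$ exceeds $e^{-b}$, a contradiction. This also proves the last assertion of the theorem.

\emph{Step 3: lower bound.} We now know that $d\e^q$ is bounded in all cases, and $T\ge cb\to\infty$ by \eqref{eq:crude}. The lower bound in Proposition~\ref{prop:killed} gives $b\le(1+o(1))\,n\e\ab(d\e^q)I_f$, that is,
\[
\frac n{n^*}\ge(1-o(1))\,\frac{\e^*\ab(d(\e^*)^q)}{\e\,\ab(d\e^q)} .
\]
Recall that $\e\ab(d\e^q)$ strictly increases up to $\e^\circ$ and strictly decreases after it. Together with Step 2, this shows that the right side has lower limit at least one, and that it can tend to one only if $\e/\e^*\to1$. This proves i) and ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DV}]
\emph{Upper bound.} For $u\in\mathcal U$, the probability measure $\Gamma\propto u(x)u(y)\pi(dx)K(x,dy)$ is symmetric, with marginal $\mu_u=uKu\,\pi/\langle u,Ku\rangle$. By Jensen's inequality,
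\[
I^d(\mu_u)\le\int\log\frac u{Ku}\,d\mu_u\le-\log(1-\cE(u)).
\]
Also $\|\mu_u-u^2\pi\|_{TV}\to0$ uniformly in $\e$, because $\|Ku-u\|^2\le2\cE(u)$. Lemma~\ref{lem:acc} now gives $I_f^d(\e)\le C\bar\e\exp(-cd\bar\e^{\,q})$ for large $d$ and all $\e$, and $I^d_f(\e)\le(1+o(1))I_f\e\ab(d\e^q)$ when $d\e^q$ is bounded.

For MALA, suppose that $\e\to0$ and $\e\ge(1+\eta)\e^\infty$. Take $x\in U$ with $\hat x$ fixed and all other coordinates at a minimum point of $G$. By Lemma~\ref{lem:malaW},
\[
I_f^d(\e)\le I^d(\delta_x)=-\log(1-\alpha(x))\le Ce^{-d\e^2(z_*-C\e)}=o(\e^\infty).
\]
Thus $I_f^d(\e)\ge c\e^\infty$ forces $d\e$ to be bounded for RWM, and $\limsup\e/\e^\infty\le1$ for MALA. This gives the upper bound, and shows that it can be attained only when $\e\sim\e^\infty$.

\emph{Lower bound.} Write $\mu=u^2\pi+\mu_s$, where $\mu_s$ is carried by a Lebesgue null set $A$. For measurable $v$ bounded away from zero and infinity, the variational formula for relative entropy with test function $\log(v(y)/Kv(x))$ gives
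\[
I^d(\mu)\ge\int\log(v/Kv)\,d\mu\ge\int(1-Kv/v)\,d\mu .
\]
Take $v=\min\{u,s\}+1/s$ outside $A$ and $v=s'$ on $A$. Outside $A$ we have $u^2Kv/v\le u(Ku+1/s)+u^2\one_{\{u>s\}}$. Letting $s'\to\infty$ and then $s\to\infty$ yields
\[
I^d(\mu)\ge\cE(u)+\mu_s(\alpha).
\]
Now let $\e=(1-\eta)\e^\infty$ and $\beta=1-\eta$. For both algorithms and large $d$, we have $\Omega=\R^d$ and, by (W3), $\alpha\ge c\e^\beta$ everywhere. So $I^d(\mu)\le C\e$ implies that the mass of $\mu_s$ tends to zero. Proposition~\ref{prop:liminf}, applied to $u/\|u\|$, gives $I_f^d(\e)\ge(1-o(1))I_f\e\ab(d\e^q)$. Letting $\eta\downarrow0$ finishes the proof.
\end{proof}

\appendix
\section{Appendix: Estimates for the Metropolis-adjusted Langevin algorithm}

Lemmas~\ref{lem:1d} and~\ref{lem:malaW} estimate the acceptance probability at every state. Lemma~\ref{lem:tilt} estimates the stationary mass of the traps, Lemma~\ref{lem:enter} shows how the chain enters them, and Lemma~\ref{lem:ceiling} describes what it can do there. For $x\in\R$ write $[x]=1+|x|$. By (A),
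\begin{equation}\label{eq:Gbounds}
[x]^2\le C+CG(x),\qquad|G(x)|\le C[x]^2,\qquad|G'(x)|+|G''(x)|\le C[x].
\end{equation}

\begin{lemma}\label{lem:1d}
Let $Y$ be the one-dimensional proposal from $x$, and let $\rho_1=\rho_1(x,Y)$. For all small $\e$ and all $x\in\R$,
\begin{align}
|\E\rho_1-\e^2G(x)|+\Var\rho_1+\log\E e^{\rho_1-\E\rho_1}&\le C\e^3[x]^2,\label{eq:1d}\\
|\E G(Y)-G(x)|+\Var G(Y)&\le C\e[x]^2.\label{eq:1dG}
\end{align}
\end{lemma}

\begin{proof}
Write $\Delta=Y-x=p+\sqrt\e\xi$, where $p=-\e V'(x)/2$ and $|p|\le C\e[x]$. By \eqref{eq:rho},
\[
\rho_1=\Theta-\tfrac\e8\big(V'(Y)^2-V'(x)^2\big),\qquad\Theta=\tfrac12\int_x^Y(s-x)(Y-s)V'''(s)\,ds .
\]
The derivatives of $V'^2$ of orders two to four are bounded. Expanding first in $\sqrt\e\xi$ and then in $p$ gives $\E V'(Y)^2-V'(x)^2=\e\cL(V'^2)(x)+O(\e^2[x]^2)$. In view of \eqref{eq:G}, the estimate of $\E\rho_1$ will follow from
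\begin{equation}\label{eq:Theta}
\E\Theta=\tfrac{\e^2}8(V''''-V'V''')(x)+O(\e^3[x]^2).
\end{equation}
If $\e[x]^2\le1$, then $|p|\le C\sqrt\e$, and we use
\[
\Theta=\tfrac1{12}V'''(x)\Delta^3+\tfrac1{24}V''''(x)\Delta^4+\tfrac1{80}V^{(5)}(x)\Delta^5+O(\Delta^6).
\]
Here $\E\Delta^3=3\e p+p^3$, $\E\Delta^4=3\e^2+O(\e p^2)$, $\E\Delta^5=O(\e^2|p|)$ and $\E\Delta^6=O(\e^3)$. Since $|V'''(x)|\le C/[x]$, this gives \eqref{eq:Theta}.

If $\e[x]^2>1$, the main term of \eqref{eq:Theta} is $O(\e^2)$ and is absorbed in the error. When $|\Delta|\le[x]/2$ we have $|\Theta|\le C|\Delta|^3/[x]$. Otherwise $1/2\le|\Delta|\le2\sqrt\e|\xi|$, and $|\Theta|\le C|\Delta|^3\le C\e^2\xi^4$. So $\E|\Theta|\le C\e^3[x]^2$, which again gives \eqref{eq:Theta}.

Next,
\[
\partial_\xi\rho_1=\sqrt\e\,\Big(\tfrac12\big(V'(x)-V'(Y)+V''(Y)\Delta\big)-\tfrac\e4V'(Y)V''(Y)\Big).
\]
The first term in the outer parentheses is $O(\min\{|\Delta|,\Delta^2\})$. Hence
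\[
(\partial_\xi\rho_1)^2\le C\e^3[x]^2+C\min\{\e^2\xi^2,\e^3\xi^4\}.
\]
The rest of \eqref{eq:1d} follows from the Gaussian Poincar\'e inequality $\Var F(\xi)\le\E F'(\xi)^2$ and the Maurey--Pisier inequality $\E e^{F(\xi)-\E F(\xi)}\le\E e^{2F'(\xi)^2}$ \cite{Pisier}.

Finally, \eqref{eq:Gbounds} gives $|G(x+p)-G(x)|\le C\e[x]^2$ and $|\E G(Y)-G(x+p)|\le C\e[x]$. Together with the Poincar\'e inequality, these give \eqref{eq:1dG}.
\end{proof}

\begin{lemma}\label{lem:malaW}
For all small $\e$ and all $d\ge1$, we have $\alpha(x)\le\exp(\e^2G_d(x)+Cd\e^3)$ whenever $G_d(x)\le0$. If $d\e^3$ is bounded, then $w=\min\{1,e^{\e^2G_d}\}$ satisfies \textup{(W1)--(W3)}, and
\begin{equation}\label{eq:likely}
\Prob\big(\rho(x,Y)\ge\log w(x)-C\big)\ge0.9\qquad\text{for all }x\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Gbounds}, $\sum_i[x_i]^2\le Cd+CG_d(x)^+$. The first claim, and hence (W2), follows from $\alpha(x)\le\E e^{\rho(x,Y)}$, independence of the coordinates and \eqref{eq:1d}. Let $d\e^3$ be bounded. By \eqref{eq:1d} and Chebyshev's inequality, with probability at least $0.9$,
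\[
\rho(x,Y)\ge\e^2G_d(x)-C-C\e^3G_d(x)^+\ge\log w(x)-C .
\]
This is \eqref{eq:likely}.

On $\{G_d\le0\}$ we have $\e^2|\nabla G_d|\le C\e^2\sqrt d\le C\sqrt\e$. Chernoff's bound and $H(z)\ge cz^2$ give $\pi(w<1/2)\le e^{-c/(d\e^4)}\le e^{-c/\e}$. This proves (W1). If $|x-y|\le c_0\sqrt\e$ with $c_0$ small, the measure $\min\{J(\cdot|x),J(\cdot|y)\}$ has mass at least $0.9$. By \eqref{eq:likely} and (W1), it gives mass at least $0.7$ to the set where both $\varpi(x,\cdot)$ and $\varpi(y,\cdot)$ are at least $cw(x)$. This proves (W3).
\end{proof}

For $\theta\ge0$, let $\nu_\theta\propto e^{-\theta G}\nu$ and $\pi_\theta=\nu_\theta^{\otimes d}$. The next lemma is the usual Cram\'er change of measure.

\begin{lemma}\label{lem:tilt}
Let $z=z(d)>0$ satisfy $\limsup z<z_*$ and $dz^2\to\infty$. There are $\theta\le Cz$ and sets $D\subset\{-2dz\le G_d\le-dz\}$ such that $\pi_\theta(D)\to1$ and $d\pi/d\pi_\theta\ge e^{-(1+o(1))dH(z)}$ on $D$. In particular, for every fixed nonempty open $O\subset\R^k$, we have $\pi(D\cap\{\hat x\in O\})\ge c\,e^{-(1+o(1))dH(z)}$.
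\end{lemma}

\begin{proof}
Choose $\eta_d\downarrow0$ with $\eta_d^2dz^2\to\infty$. The map $\theta\mapsto-\nu_\theta(G)$ increases from $0$ to $z_*$ with positive derivative. Choose $\theta$ at which it equals $(1+\eta_d)z$. Then $\theta\le Cz$, and $G$ has bounded variance under $\nu_\theta$. By Chebyshev's inequality, $D=\{-(1+2\eta_d)dz\le G_d\le-dz\}$ satisfies $\pi_\theta(D)\to1$. On $D$,
\[
\log\frac{d\pi}{d\pi_\theta}=\theta G_d+d\log\nu(e^{-\theta G})\ge-dH((1+\eta_d)z)-\eta_d\theta dz=-(1+o(1))\,dH(z).
\]
The last claim holds because $\theta$ is bounded, so that $\pi_\theta(\hat x\in O)\ge c$.
\end{proof}

In the last two lemmas the start is warm, $d\e^3$ is bounded, and $\beta>1$ satisfies $\beta\limsup z_d<z_*$. By \eqref{eq:Hlarge}, Lemma~\ref{lem:tilt} applies with $z=\beta z_d$, and we take $\theta$ and $D$ from it.

\begin{lemma}\label{lem:enter}
There are $r<\infty$ and $m\le C\e^{-1}\log(1/\e)$ such that
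\[
\Prob\big(X_m\in D,\ |\hat X_m|\le r\big)\ge e^{-(1+o(1))\,dH(\beta z_d)} .
\]
\end{lemma}

\begin{proof}
We construct a path from $D$ to the typical set with small relative entropy, and then reverse time.

Let $J_1,a_1,\alpha_1$ refer to one-dimensional MALA. By Lemmas~\ref{lem:1d} and~\ref{lem:malaW}, we have $\alpha_1\ge c$, $\E\rho_1^2\le C\e^3[x]^4$ and $1-\alpha_1(x)\le C\e^{3/2}[x]^2$. The kernel $P(x,dy)=a_1(x,y)dy/\alpha_1(x)$ is reversible for $\tilde\nu\propto\alpha_1\nu$, and
\begin{equation}\label{eq:nutilde}
\|d\nu/d\tilde\nu-1\|_{L^2(\tilde\nu)}\le C\e^{3/2}.
\end{equation}
The density of $\alpha_1(x)P^2(x,dy)$ satisfies detailed balance for $\nu$ and inherits (W2) and (W3) from $a_1$. In dimension one, $w\ge1/2$ for small $\e$. So \eqref{eq:poinc} shows that $P^2$ has spectral gap at least $c\e$. Thus $P$ has norm at most $e^{-c\e}$ on the centred functions in $L^2(\tilde\nu)$.

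Let $f_i=d(\nu_\theta P^i)/d\tilde\nu$. Since $\theta\le Cz_d$ and $\e^{3/2}\le Cz_d$,
\begin{equation}\label{eq:fi}
\|f_i-1\|_{L^2(\tilde\nu)}\le Cz_d\,e^{-c\e i}.
\end{equation}
Choose $m\le C\e^{-1}\log(1/\e)$ so that the right side is at most $\e^4$ for $i=m$.

Let $\mathbb Q$ be the law of $(X_0,\dots,X_m)$ when the $d$ coordinates are independent $P$-chains started from $\nu_\theta$. Let $\Prob_{\pi_\theta}$ be the law of the MALA path started from $\pi_\theta$. Write $\rho^-=\max\{-\rho,0\}$. Because $a=e^{-\rho^-}J$, the chain rule gives
\[
R(\mathbb Q\parallel\Prob_{\pi_\theta})=\sum_{i<m}\Big(\E_{\mathbb Q}\,\rho(X_i,X_{i+1})^-+d\int R\big(P(x,\cdot)\parallel J_1(\cdot|x)\big)f_i(x)\,\tilde\nu(dx)\Big).
\]
The relative entropy in the integral is at most the $\chi^2$ divergence $\Var(e^{-\rho_1^-})/\alpha_1(x)^2\le C\e^3[x]^2$. The second term is therefore at most $Cd\e^3\le C$.

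Under $\mathbb Q$, $\rho(X_i,X_{i+1})$ is a sum of $d$ independent, identically distributed terms with second moment at most $C\e^3$. To bound their mean, note that
\[
\Big|\int\rho_1(x,y)P(x,dy)\Big|\le C\big(|\E\rho_1|+\E\rho_1^2\big)\le C\e^2[x]^4 .
\]
The integral on the left has $\tilde\nu$-mean zero, since $\rho_1$ is antisymmetric and $P$ is reversible. By \eqref{eq:fi}, the mean of each term is at most $C\e^2z_de^{-c\e i}$ in absolute value. As $d\e^2z_d=\log(1/\e)$, we obtain
\[
R(\mathbb Q\parallel\Prob_{\pi_\theta})\le\sum_{i<m}\big(C+C\log(1/\e)e^{-c\e i}\big)\le C\e^{-1}\log(1/\e).
\]

Since $h\le M$, we have $\pi(h\ge1/2)\ge1/(2M)$. By \eqref{eq:nutilde} and Cauchy--Schwarz,
\[
\tilde\nu^{\otimes d}(h\ge1/2)\ge\pi(h\ge1/2)^2(1+C\e^3)^{-d}\ge c .
\]
Under $\mathbb Q$, the law of $X_m$ is within $d\e^4\to0$ of $\tilde\nu^{\otimes d}$ in total variation. So for a large fixed $r$, the event $A=\{X_0\in D,\ |\hat X_0|\le r,\ h(X_m)\ge1/2\}$ has $\mathbb Q(A)\ge c$. The entropy inequality
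\[
\mathbb Q(A)\log\frac1{\Prob_{\pi_\theta}(A)}\le R(\mathbb Q\parallel\Prob_{\pi_\theta})+\log2
\]
and \eqref{eq:Hlarge} give $\Prob_{\pi_\theta}(A)\ge e^{-o(dH(\beta z_d))}$. Finally, by reversibility,
\[
\Prob(X_m\in D,\ |\hat X_m|\le r)=\E_\pi\big[h(X_m);X_0\in D,\ |\hat X_0|\le r\big]\ge\frac12\,\Prob_{\pi_\theta}(A)\,\inf_D\frac{d\pi}{d\pi_\theta},
\]
and Lemma~\ref{lem:tilt} gives the claim.
\end{proof}

\begin{lemma}\label{lem:ceiling}
Suppose in addition that $dH(\beta z_d)=O(T)$. For every nonempty open $O\subset\cP(\R^k)$,
\[
\Prob(L^n\in O)\ge\exp\big(-dH(\beta z_d)-o(T)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Hlarge}, $1/\e=o(T)$, and the time $m$ of Lemma~\ref{lem:enter} is $o(n)$. The set $O$ contains a measure $s^{-1}\sum_{i=1}^s\delta_{y_i}$. Divide the times after $m$ into $s$ blocks whose lengths differ by at most one. There is $\eta>0$ such that, for large $d$, $L^n\in O$ whenever $\hat X$ stays within distance $\eta$ of $y_i$ throughout block $i$, for each $i$. We produce this event by accepting one move at the start of each block and rejecting all other proposals.

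Consider a state $x$ such that, for some constant $C_1$,
\begin{equation}\label{eq:trap}
|\hat x|\le C_1,\qquad-2\beta\log(1/\e)-C_1\le\e^2G_d(x)\le-\beta\log(1/\e)+C_1 .
\end{equation}
This holds for $X_m$ on the event of Lemma~\ref{lem:enter}. From $x$, the proposal satisfies $|\hat Y-y_i|<\eta$ with probability at least $e^{-C/\e}$. By \eqref{eq:rho}, the first $k$ coordinates then make a bounded contribution to $\rho$.

The remaining coordinates are proposed independently, and $G_{d-k}(x')\le0$ for large $d$. By \eqref{eq:likely}, \eqref{eq:1dG} and Chebyshev's inequality, with probability at least $0.8$ they contribute at least $-C\log(1/\e)$ to $\rho$ and change $\e^2G_d$ by at most $C$. So with probability at least $e^{-C/\e}$ the chain moves to a state whose first $k$ coordinates are within $\eta$ of $y_i$ and which satisfies \eqref{eq:trap} with a larger constant.

Only $s$ such moves are needed, so the constants stay bounded. By Lemma~\ref{lem:malaW}, $\alpha\le C\e^\beta$ at every state visited. Given the event of Lemma~\ref{lem:enter}, the required moves and rejections therefore have probability at least
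\[
e^{-Cs/\e}(1-C\e^\beta)^n=e^{-o(T)},
\]
because $\beta>1$. Multiplying by the bound of Lemma~\ref{lem:enter} finishes the proof.
\end{proof}

\end{document}
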